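# A DAMA/Libra–phase2 analysis for WIMP effective interactions with arbitrary momentum dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the DAMA/Libra–phase2 modulation with null searches without fixing the momentum dependence of the WIMP–nucleon interaction. The proton and neutron Wilson coefficients of ten non-relativistic operators are arbitrary functions of the momentum transfer, and all interferences are kept. This covers every linear combination of 15 of the 16 standard WIMP–photon, WIMP–gluon and WIMP–quark operators up to dimension seven, with any flavor structure and any light mediator. We show analytically that the sodium cross section is bounded by those of fluorine and xenon at the same momentum transfer. For a Maxwellian halo and standard quenching factors, PICO–60 and XENONnT then leave an elastically scattering WIMP heavier than 8 GeV less than half of the measured modulation. The deficit exceeds five DAMA standard deviations. For arbitrary masses, endothermic splittings and numbers of species, over half of the signal must come from sodium recoils that require WIMP speeds above about 670 km/s.

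## 1 Introduction

With no sign of new particles at colliders, Dark Matter searches are now commonly interpreted through effective theories. The annual modulation measured by DAMA [1] is a natural test case for this approach. ANAIS–112 and COSINE–100, which use the same target, disagree with it at 4.7σ between 1 and 6 keVee [2], although that comparison depends on the relative quenching factors [3]. Other targets provide an independent test, but only once a model of the interaction is chosen.

Such tests have been carried out in the non-relativistic effective theory of Refs. [4, 5]. With constant Wilson coefficients and all interferences, the tension persists for elastic scattering [6] and is reduced to 2.9σ for inelastic scattering [7]. The most recent global fit [8] samples three sets of operators separately, again with constant coefficients. It also varies a mass splitting, the quenching factors and the velocity dispersion, and finds a discrepancy of about 14σ.

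Relativistic theories, however, generate momentum-dependent coefficients through photon and meson propagators [9]. Kang, Scopel and Tomar [10] therefore analyzed 16 relativistic operators up to dimension seven. They switched on one operator at a time, found good fits for most of them, and showed that XENON1T or PICO–60 excludes the best-fit points.

These analyses leave open whether some other momentum dependence, combined with cancellations among operators, can hide the DAMA signal from other targets. The space of such models is infinite-dimensional, so a scan cannot settle the question. In the present paper we address it with inequalities that hold at each value of the momentum transfer $q$, so that the unknown coefficients drop out.

Comparing experiments at equal $q$ is an idea of Ref. [11], where it was applied to spin-independent scattering with a free form factor. The use of several xenon isotopes against isospin violation goes back to Ref. [12], and our treatment of iodine follows the PICO collaboration [13]. What is new here is a bound on sodium that holds for coherent, spin and orbital couplings together, and its extension from the cross section to the modulation amplitude.

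Section 2 gives the expected rates and our assumptions. Section 3 states and derives the bounds, and Section 4 contains our conclusions.

## 2 WIMP rates in effective models

We consider a WIMP of spin 1/2 with Hamiltonian

$$\mathcal H=\sum_{N=p,n}\sum_j c_j^N(q)\,\mathcal O_j^N,\qquad j\in\{1,4,5,6,7,8,9,10,11,14\},\tag{2.1}$$

in the operator basis of Ref. [5]. The twenty functions $c_j^N(q)$ are real and otherwise arbitrary. We write $\mathbf c_j=(c_j^p,c_j^n)$.

We omit $\mathcal O_3$, $\mathcal O_{12}$, $\mathcal O_{13}$ and $\mathcal O_{15}$, which excite the nuclear responses $\Phi''$ and $\tilde\Phi'$. By Table 2 of Ref. [10], only one of the 16 relativistic operators generates any of them, namely $\mathcal Q^{(7)}_{10,q}=m_q(\bar\chi i\sigma^{\mu\nu}\gamma_5\chi)(\bar q\sigma_{\mu\nu}q)$. Any combination of the other 15 is a special case of Eq. (2.1).

We allow an endothermic mass splitting $\delta\ge0$ [14]. The minimal speed needed to transfer momentum $q$ to a target $T$ is

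$$a_T=\frac{q}{2m_T}+\frac{q}{2m_\chi}+\frac{\delta}{q}.$$

At equal $q$, differences between targets depend on neither $m_\chi$ nor $\delta$:

$$\Delta_F\equiv a_F-a_{Na}=1.471\,\frac{q}{\rm MeV}\ {\rm km/s},\qquad a_{Na}-a_{Xe}\ge5.7\,\frac{q}{\rm MeV}\ {\rm km/s}.\tag{2.2}$$

We keep the xenon isotopes with mass numbers 128–136 and evaluate $a_{Xe}$ for the lightest one. This can only underestimate the xenon rate.

The spin-averaged squared amplitude has the form $A_T+(v^2-a_T^2)B_T$. The rate per nucleus is therefore

$$s_T\equiv\frac{dR_T}{dq^2}=\frac{\rho_\chi}{4\pi m_\chi}\big[A_T\,\eta(a_T,t)+B_T\,\xi(a_T,t)\big],\tag{2.3}$$

$$\eta(a,t)=\int_{v>a}\frac{f(\vec v,t)}{v}\,d^3v,\qquad \xi(a,t)=2\int_a^\infty v\,\eta(v,t)\,dv .$$

For fluorine, sodium and xenon we will only need $q\le34.3$ MeV. We use the long-wavelength limit of the nuclear responses [15], multiplied by one form factor $F_T(q)$ for each element. Define

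$$p=\frac{q}{m_N},\quad \mathbf Z=(Z,N),\quad \mathbf S=(\langle S_p\rangle,\langle S_n\rangle),\quad \mathbf L=(\langle L_p\rangle,\langle L_n\rangle),\quad k_J=\frac{J+1}{6J}.$$

The response functions of Ref. [5] then become sums of squares:

$$\begin{aligned}\frac{A_T}{F_T^2}={}&(\mathbf c_1\!\cdot\!\mathbf Z)^2+\frac{p^2}{4}(\mathbf c_{11}\!\cdot\!\mathbf Z)^2+k_J\Big[\tfrac12\big((\mathbf c_4+p^2\mathbf c_6)\!\cdot\!\mathbf S\big)^2+2p^2(\mathbf c_{10}\!\cdot\!\mathbf S)^2\Big]\\&+k_J\Big[\big(\mathbf c_4\!\cdot\!\mathbf S-\tfrac12p^2\mathbf c_5\!\cdot\!\mathbf L\big)^2+p^2\big(\mathbf c_9\!\cdot\!\mathbf S+\tfrac12\mathbf c_8\!\cdot\!\mathbf L\big)^2\Big],\\ \frac{B_T}{F_T^2}={}&\frac{p^2}{4}(\mathbf c_5\!\cdot\!\mathbf Z)^2+\frac14(\mathbf c_8\!\cdot\!\mathbf Z)^2+k_J\Big[2(\mathbf c_7\!\cdot\!\mathbf S)^2+\frac{p^2}{2}(\mathbf c_{14}\!\cdot\!\mathbf S)^2\Big].\end{aligned}\tag{2.4}$$

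For xenon these expressions are averaged over isotopes. The nuclear moments are listed in Table 1.

We assume $F_{Na}\le1.01F_F$ and $F_{Xe}\ge0.83F_{Na}$. The first condition reflects the nearly equal sizes of sodium and fluorine. The second follows from $F_{Xe}\ge1-q^2r^2/6$ for any rms radius $r\le5.8$ fm. No nuclear input is needed for iodine.

| | $J$ | abundance | $\langle S_p\rangle$ | $\langle S_n\rangle$ | $\langle L_p\rangle$ | $\langle L_n\rangle$ |
|---|---|---|---|---|---|---|
| $^{19}$F | 1/2 | 1 | 0.475 | −0.009 | 0.224 | −0.190 |
| $^{23}$Na | 3/2 | 1 | 0.248 | 0.020 | 0.912 | 0.321 |
| $^{129}$Xe | 1/2 | 0.264 | 0.007 | 0.248 | 0.274 | −0.030 |
| $^{131}$Xe | 3/2 | 0.212 | −0.005 | −0.199 | 0.284 | 1.419 |

*Table 1. Moments in the shell model of Refs. [4, 5]; see also Ref. [15].*

We adopt the halo of Ref. [10], a Maxwellian with $v_0=220$ km/s truncated at $u_{esc}=550$ km/s. The Earth's speed is $V=V_0+v_1\cos\varphi$, where $V_0=232$ km/s, $v_1=14.2$ km/s and $\varphi$ is the phase of the year. We set $V_\pm=V_0\pm v_1$. The angular integration gives

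$$\eta=\frac{Y(v,V)}{2V\,G(0)},\qquad Y(v,V)=\int_{v-V}^{v+V}g(s)\,ds,\qquad g(s)=\big(e^{-s^2/v_0^2}-e^{-u_{esc}^2/v_0^2}\big)_+,\tag{2.5}$$

where $G(s)=\int_s^\infty g$. We also define $G_2(s)=\int_s^\infty G$. A subscript $0$ denotes the yearly average and a subscript $m$ the cosine amplitude, so that $\eta_m=2\langle\eta\cos\varphi\rangle$. As in Ref. [10], null experiments are taken to bound yearly averages.

For DAMA we use the quenching factors 0.3 for sodium and 0.09 for iodine. A recoil of true energy $x$, in keVee, is reconstructed with a Gaussian of width $0.448\sqrt x+0.0091x$. We call $P_I(x)$ the probability that it falls in the interval $I$. For sodium, $q=11.95\sqrt x$ MeV. All rates are given per day and per 6.67 moles of nuclei, the amount of sodium in one kilogram of NaI.

## 3 Analysis

We use the DAMA amplitudes tabulated in Ref. [16]. With $S_m[I]$ the amplitude integrated over the interval $I$, we form two combinations of the type

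$$\mathcal L=S_m[W]-\lambda_-S_m[1,2]-\lambda_+S_m[H].\tag{3.1}$$

They are specified in Table 2. A recoil enters $\mathcal L$ with weight $w=P_W-\lambda_-P_{[1,2]}-\lambda_+P_H$. The two subtractions prevent recoils outside the range that we control from leaking into $W$.

| | $W$ | $H$ | $\lambda_-$ | $\lambda_+$ | $x_-$ | $x_+$ | measured value |
|---|---|---|---|---|---|---|---|
| $\mathcal L_1$ | [3, 6] | [7, 20] | 0.007 | 0.065 | 1.5 | 8.2 | $0.0277\pm0.0028$ |
| $\mathcal L_2$ | [2.5, 4] | [4, 7] | 0.018 | 0.24 | 1.3 | 4.9 | $0.0198\pm0.0024$ |

*Table 2. The combinations of Eq. (3.1). Energies are in keVee and amplitudes in events/kg/day.*

For $\mathcal L_1$ and $\mathcal L_2$ respectively, $P_W/P_{[1,2]}$ equals 0.0061 and 0.0173 at $x_-$, while $P_W/P_H$ equals 0.0647 and 0.232 at $x_+$. The first ratio increases with $x$ and the second decreases. This is because the mixed derivative of the logarithm of the Gaussian, with respect to $x$ and the reconstructed energy $E'$, is positive for $E'>x/10$ and $x\le25$. Larger $x$ matters only for $\mathcal L_1$, and there $P_W/P_H<10^{-10}$. Hence

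$$-\lambda_-P_{[1,2]}\le w\le0\quad(x\le x_-),\qquad w\le0\quad(x\ge x_+).\tag{3.2}$$

Moreover $|w|\le\bar w$, where $\bar w=0.5$, $0.65$ and $0.88$ for $x\le2$, $2\le x\le3$ and $x\ge3$.

**Null results.** Sodium recoils with $1.3\le x\le8.2$ have the same $q$ as fluorine recoils of 5.2–33 keV and xenon recoils of 0.7–4.9 keV. We call $r_F$ and $r_{Xe}$ the average rates in these two ranges. All limits below are at 90% C.L.

- PICO–60 observed 3 events in 2571 kg day of C$_3$F$_8$ [17], which gives at most 6.68 signal events without background subtraction. The fluorine efficiency is at least 50% above 3.7 keV [18]. Thus $r_F\le8.2\times10^{-4}$.

- The XENONnT ionization-only search covers recoils of 0.5–5 keV with 7.83 tonne year [19]. It observed 2554 events, against $2660\pm151$ expected when the errors of the three runs are added in quadrature. Adding the Poisson error and ignoring the deficit gives a one-sided limit of 205 events. The quoted average acceptance is about 10%, and we adopt 5%. Thus $r_{Xe}\le1.26\times10^{-3}$. The derivation only needs an acceptance above $0.05\,|w|/\bar w$, which is much smaller near both ends of the range.

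- PICO–60 set a limit of 4.4 events in 1335 kg day of CF$_3$I [13]. Iodine nucleates bubbles above about 1.24 times the Seitz threshold [20]. That threshold ranged from 7 to 20 keV, and was within 20% of 13.6 keV for 75% of the live time. We therefore take an acceptance $\epsilon_I$ of 3% above 16.6 keV, 75% above 20.2 keV and 1 above 25 keV. The accepted iodine rate obeys $r_I\le4.31\times10^{-3}$.

We also use DAMA's bound on the unmodulated signal, $S_0[1,2]\le0.8$ [21].

**Main result.** Call a sodium recoil with $x_-\le x\le8.2$ *slow* if $a_F\le720$ km/s, and *fast* otherwise. A fast recoil requires a WIMP speed above 669 km/s, which less than 1% of the halo reaches. Under the assumptions above, we prove the following for all functions $c_j^N(q)$.

**(i)** For any number of WIMP species, with any masses and any $\delta\ge0$,

$$\mathcal L_1\le0.0127+\mathcal L_1^{\rm fast},\tag{3.3}$$

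where $\mathcal L_1^{\rm fast}$ is the contribution of fast sodium recoils.

**(ii)** For elastic scattering,

$$\mathcal L_1\le0.0127\quad(m_\chi\ge12\ {\rm GeV}),\qquad \mathcal L_2\le0.0057\quad(8\le m_\chi\le12\ {\rm GeV}).\tag{3.4}$$

The bounds in Eq. (3.4) are 46% and 29% of the measured values. They fall short by 5.4 and 5.8 DAMA standard deviations, with the null limits held at their 90% C.L. values. The mass range includes every acceptable fit found in Ref. [10].

The derivation has three steps.

**Step 1: nuclear inequalities.** Let $D=a_{Na}^2-a_{Xe}^2$. We show that at each $q$

$$\begin{aligned}\sqrt{A_{Na}}&\le0.4\sqrt{A_F}+\sqrt{8.5\,A_{Xe}}+\sqrt{0.5\,D\,B_{Xe}},\\ \sqrt{B_{Na}}&\le0.4\sqrt{B_F}+\sqrt{4.7\,B_{Xe}}.\end{aligned}\tag{3.5}$$

By Minkowski's inequality it is enough to bound each square in Eq. (2.4) separately. There are three types, and we first set $F_T=1$.

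*Coherent terms.* The natural abundances give

$$\overline{(\mathbf c\cdot\mathbf Z)^2}_{Xe}\ge0.998\,(54c^p+77.4c^n)^2+4.5\,(c^n)^2,\tag{3.6}$$

where the last term is the variance of the neutron number. For sodium,

$$11c^p+12c^n=\tfrac{11}{54}(54c^p+77.4c^n)-3.77\,c^n .$$

By the Cauchy–Schwarz inequality, the sodium term is at most $0.042+3.77^2/4.5\simeq3.2$ times the xenon term.

*Spin terms.* Table 1 gives $\mathbf S_{Na}=0.521\,\mathbf S_F+0.100\,\mathbf S_{129}$. The ratio of $k_J$ for $J=3/2$ and $J=1/2$ is $5/9$. Including the abundance of $^{129}$Xe, the square root of the sodium term is at most 0.39 times that of fluorine plus 0.15 times that of xenon.

*Spin–orbital interference terms.* The two squares in the second line of Eq. (2.4) have the form $k_J\mu_T^2$, with

$$\mu_T=\mathbf b\cdot\mathbf S_T+\tfrac12\,\mathbf d\cdot\mathbf L_T,\qquad(\mathbf b,\mathbf d)=(\mathbf c_4,-p^2\mathbf c_5)\ \text{ or }\ (p\,\mathbf c_9,\,p\,\mathbf c_8).$$

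Each contains four free couplings, so $\mu_F$, $\mu_{129}$ and $\mu_{131}$ can be made to vanish together. The fourth constraint comes from $B_T$, where the same $\mathbf d$ produces the coherent term $(\mathbf d\cdot\mathbf Z)^2/4p^2$.

Define $\mu_C=\frac12(d^p+1.433\,d^n)$. Solving four linear equations with the entries of Table 1 gives the identity

$$\mu_{Na}=0.522\,\mu_F-0.708\,\mu_{129}-1.007\,\mu_{131}+1.275\,\mu_C .\tag{3.7}$$

The fluorine piece again has coefficient $0.522\sqrt{5/9}=0.39$. For the two odd xenon isotopes, Cauchy–Schwarz gives

$$\tfrac5{18}(0.708\,\mu_{129}+1.007\,\mu_{131})^2\le5.84\,\big(0.264\cdot\tfrac12\,\mu_{129}^2+0.212\cdot\tfrac5{18}\,\mu_{131}^2\big),$$

and the bracket on the right is the corresponding term of $A_{Xe}$.

For the last piece of Eq. (3.7), note that $\delta\ge0$ implies

$$D\ge\frac{q^2}{4}\left(\frac1{m_{Na}^2}-\frac1{m_{Xe}^2}\right)=4.65\times10^{-4}\,p^2 .$$

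By Eq. (3.6), the corresponding term of $DB_{Xe}$ is at least $1.35\,\mu_C^2$. So $\frac5{18}(1.275\,\mu_C)^2$ is at most 0.335 times that term.

Restoring the form factors multiplies 0.39 by 1.01, and divides 5.84, 0.335 and 3.2 by $0.83^2$. This proves Eq. (3.5).

**Step 2: halo inequalities.** Speeds are in km/s, and $\zeta$ stands for either $\eta$ or $\xi$. We show the following.

- **(H1)** $\zeta_m(a)\ge-0.066\,\zeta_0(a)$ for all $a$, and $\zeta_m(a)\ge0$ for $a\ge239$.
- **(H2)** If $20\le\Delta_F\le50.4$ and $a+\Delta_F\le720$, then $|\eta_m(a)|\le0.54\,\eta_0(a)$ and $|\zeta_m(a)|\le6.5\,\zeta_0(a+\Delta_F)$.
- **(H3)** For all $a\ge\Delta$, $|\eta_m(a)|\le\kappa\,\eta_0(a-\Delta)$ and $|\xi_m(a)|\le\kappa'\,\xi_0(a-\Delta)$, with the constants of Table 3.

| range of $x$ | $\Delta$ | $\kappa$ | $\kappa'$ | $\bar w$ |
|---|---|---|---|---|
| 1.3–2 | 77 | 0.169 | 0.281 | 0.50 |
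| 2–3 | 96 | 0.123 | 0.225 | 0.65 |
| 3–8.2 | 117 | 0.096 | 0.193 | 0.88 |

*Table 3. In each range of $x$, Eq. (2.2) gives $a_{Xe}\le a_{Na}-\Delta$. In every row $\bar w\kappa\le0.085$ and $\bar w\kappa'\le0.17$.*

We use two general facts. First, suppose that $\partial_V\ln\zeta\le k$ with $k\ge0$. Then $\zeta$ is $e^{kv_1\cos\varphi}$ times a nonincreasing function of $\cos\varphi$. Chebyshev's integral inequality gives

$$\frac{\zeta_m}{\zeta_0}\le\frac{2I_1(kv_1)}{I_0(kv_1)}\le kv_1,\tag{3.8}$$

where $I_0$ and $I_1$ are modified Bessel functions. In the same way, $\partial_V\ln\zeta\ge-k$ implies $\zeta_m/\zeta_0\ge-kv_1$.

Second, $g$ is log-concave. Convolutions and tail integrals preserve this property, so $Y$, $G$, $G_2$ and $\xi$ are log-concave too. In particular, $h(v,V)=g(v-V)/Y(v,V)$ increases with $v$.

Now $\partial_VY=g(v-V)+g(v+V)$ and $g(v+V)\le Y/2V$. Therefore

$$h-\frac1V\le\partial_V\ln\eta\le h .\tag{3.9}$$

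The derivative $\partial_V\ln\xi(a)$ is the average of $\partial_V\ln\eta$ over $v\ge a$ with weight $v\eta$.

*Proof of (H1).* The first part follows from Eq. (3.9), since $v_1/V_-<0.066$. For $v\ge239$,

$$h\ge\frac{g(21.2)}{G(-7.2)}=\frac{0.989}{201}>\frac1{V_-},$$

so $\zeta$ increases with $V$. This gives the second part.

*Proof of (H2).* The upper bounds on $\partial_V\ln\zeta$ increase with $a$. So does $\zeta(a)/\zeta(a+\Delta_F)$ at fixed $V$. It is therefore enough to take $a=720-\Delta_F$.

At such speeds $Y=G(s)$ with $s=a-V$. Integration by parts gives

$$\partial_V\ln\eta\le\frac{g(s)}{G(s)},\qquad\partial_V\ln\xi\le\frac{G(s)}{G_2(s)}+\frac1a .$$

The ratio $\eta(a)/\eta(720)$ equals $G(s)/G(s+\Delta_F)$. The ratio $\xi(a)/\xi(720)$ is at most $G_2(s)/G_2(s+\Delta_F)$, because $\xi$ is proportional to $G_2$ times a mean speed that increases with $a$. All these bounds are largest at $V=V_-$. With Eq. (3.8) and $s=a-V_-$ we obtain

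$$\frac{|\eta_m(a)|}{\eta_0(720)}\le\frac{v_1\,g(s)}{G(502.2)},\qquad\frac{|\xi_m(a)|}{\xi_0(720)}\le\frac{v_1\,[G(s)+G_2(s)/a]}{G_2(502.2)} .$$

Both are largest at $\Delta_F=50.4$, where $s=451.8$. In units of $e^{-6.25}$, the error-function expressions give

$$g(451.8)=6.63,\quad G(451.8)=232.5,\quad G_2(451.8)=6320,$$

$$G(502.2)=36.9,\quad G_2(502.2)=538 .$$

The two ratios are then below 2.6 and 6.4. Finally, $a\le700$ gives

$$\frac{|\eta_m|}{\eta_0}\le v_1\,\frac{g(482.2)}{G(482.2)}=14.2\times\frac{3.25}{86.8}<0.54 .$$

*Proof of (H3).* Negative values of $\eta_m$ are covered by (H1). For positive values, integrating by parts in $\varphi$ gives $\eta_m\le v_1\max_V\partial_V\eta$. Set $s=\max(a-V_+,0)$ and $\Delta'=\Delta-2v_1$. By Eqs. (2.5) and (3.9),

$$G(0)\,\eta_m(a)\le\frac{v_1\,g(s)}{2V_-},\qquad G(0)\,\eta_0(a-\Delta)\ge\frac{Y(a-\Delta,V_-)}{2V_+}\ge\frac1{2V_+}\int_{s-\Delta'}^{s+\Delta'}g .$$

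The function $g$ is convex for $|s|\ge v_0/\sqrt2$, and satisfies $g''\ge-2.01\,g/v_0^2$ elsewhere. Thus $g''+\omega^2g\ge0$ with $\omega=\sqrt{2.01}/v_0$. Sturm comparison gives

$$g(s+\tau)+g(s-\tau)\ge2g(s)\cos\omega\tau\qquad(0\le\omega\tau\le\pi).$$

Integrating over $0\le\tau\le\Delta'$, we find

$$\kappa=\frac{v_1V_+}{V_-}\,\frac{\omega}{2\sin\omega\Delta'}=\frac{0.0518}{\sin\omega\Delta'} .$$

This holds at every speed above $\Delta$, so

$$|\xi_m(a)|\le2\kappa\int_{a-\Delta}^\infty(v+\Delta)\,\eta_0(v)\,dv=\kappa\Big(1+\frac\Delta{\bar v}\Big)\xi_0(a-\Delta).$$

Here $\bar v$ is the mean of $v$ over $v\ge a-\Delta$ with weight $\eta_0$. It is at least its value for $a=\Delta$, which is half the mean WIMP speed. Hence $\bar v\ge V_0/2=116$, which gives the values of $\kappa'$ in Table 3.

**Step 3: bound on the modulation.** We divide the recoils into four classes.

*Slow sodium recoils.* Eq. (2.2) gives $20\le\Delta_F\le50.4$, so (H2) applies. Since $\eta_0$ decreases,

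$$D\,|\eta_m(a_{Na})|\le0.54\,D\,\eta_0(a_{Na})\le0.54\,\xi_0(a_{Xe}).$$

We insert Eq. (3.5) into Eq. (2.3), and separate the fluorine and xenon parts with Minkowski's inequality. For the two xenon terms in $A_{Na}$ we use $(y+z)^2\le1.8y^2+2.25z^2$.

By (H2) and (H3), the coefficients of the average fluorine and xenon rates are as follows.

- The fluorine rate has coefficient $0.4^2\times0.88\times6.5<0.92$.
- The term $A_{Xe}\eta_0$ has coefficient $1.8\times8.5\times0.085<1.34$.
- The term $B_{Xe}\xi_0$ has coefficient $2.25\times0.5\times0.88\times0.54+4.7\times0.17<1.34$.

At each $q$ we therefore have

$$\sqrt{|w\,s_{Na,m}|}\le\sqrt{0.92\,s_{F,0}}+\sqrt{1.34\,s_{Xe,0}} .\tag{3.10}$$

The constants do not depend on the couplings, on $m_\chi$ or on $\delta$. Integrating over $q^2$ and summing over species, again with Minkowski's inequality, bounds the slow contribution by

$$\big(\sqrt{0.92\,r_F}+\sqrt{1.34\,r_{Xe}}\big)^2\le0.0047 .\tag{3.11}$$

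*Recoils on either target with $x\le x_-$.* By Eq. (3.2) and (H1), these contribute at most $0.066\,\lambda_-S_0[1,2]$. This is below 0.0004 for $\mathcal L_1$ and below 0.0010 for $\mathcal L_2$.

*Sodium recoils with $x\ge8.2$.* Here $a_{Na}\ge q/2m_{Na}>239$ km/s, so the modulation is nonnegative by (H1). Since $w\le0$, these recoils cannot increase $\mathcal L$.

*Iodine recoils with $x\ge1.5$.* For $\mathcal L_1$ the weight is at most 0.026 below 20.2 keV and at most 0.14 below 25 keV. Hence $|w|\le0.88\,\epsilon_I$ throughout. Any nonnegative rate obeys $|s_m|\le2s_0$, so these recoils contribute at most $2\times0.88\,r_I\le0.0076$.

The sum $0.0047+0.0004+0.0076$ proves Eq. (3.3).

For elastic scattering with $m_\chi\ge12$ GeV, one has $a_F\le718$ km/s up to $x=8.2$. There are then no fast recoils, and the first bound in Eq. (3.4) follows.

For $8\le m_\chi\le12$ GeV, iodine recoils end at $x<1.28$, so they all belong to the second class. Sodium recoils are slow up to at least $x=4.9$. Fast recoils thus have $w\le0$ in $\mathcal L_2$, and their modulation is nonnegative by (H1). The sum $0.0047+0.0010$ proves the second bound. ∎

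**Dependence on the inputs.** The least certain nuclear inputs are the xenon moments. The Bonn A calculation of Ref. [22] gives $(0.028,\,0.359,\,0.227,\,-0.114)$ for $^{129}$Xe and $(-0.009,\,-0.227,\,0.165,\,1.572)$ for $^{131}$Xe, in the order of Table 1. The coefficients of Eq. (3.7) then become $(0.530,\,-0.341,\,-0.648,\,0.977)$, and Eq. (3.5) still holds.

We have not included differences between the form factors of individual responses, or higher multipoles. Their main effect would be to change the xenon term of Eq. (3.11), as would a different XENONnT acceptance. Doubling that term lowers the two deficits to 4.4 and 4.7 standard deviations. Quadrupling it lowers both to 2.8.

The use of yearly averages is least accurate for iodine recoils at the kinematic endpoint, whose rate is a narrow peak in June. Finally, the velocity distribution enters Eq. (3.3) only through (H1)–(H3), so that result holds for any halo satisfying them.

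## 4 Conclusions

Previous effective-theory tests of the DAMA modulation fixed the momentum dependence of the Wilson coefficients. We have removed this assumption for ten non-relativistic operators, keeping all interferences and all isospin structures. The result applies in particular to arbitrary combinations of 15 of the 16 relativistic operators that Ref. [10] studied one at a time.

Each sodium amplitude is a fixed linear combination of fluorine and xenon amplitudes at the same momentum transfer, and the threshold speeds differ by amounts that do not depend on the WIMP. For elastic scattering above 8 GeV, no choice of coefficients then supplies half of the measured modulation while respecting PICO–60 and XENONnT. This conclusion uses no data from other NaI experiments. Its margin is smaller than those found for particular models [8, 10], but it covers an infinite-dimensional family of interactions.

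The analysis is not fully model-independent. It assumes the quenching factors and halo properties stated above, and it omits the operators that excite $\Phi''$ and $\tilde\Phi'$, and with them $\mathcal Q^{(7)}_{10,q}$. For lighter WIMPs and for endothermic scattering it locates the signal without excluding it: fast sodium recoils must supply at least $0.0150\pm0.0028$ of the measured $\mathcal L_1=0.0277$.

This last exception is physical. When $a_{Na}<u_{esc}+V_+<a_F$, sodium can recoil while fluorine cannot at the same $q$. Proton-philic inelastic models [23] exploit this window, and Eq. (3.3) shows that every explanation of DAMA within Eq. (2.1) must rely on the same high-speed tail of the halo.
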